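\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\GZ}{{\mathcal G}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\CW}{\dot C_{\frac23(d-s),\frac32}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Calder\'on-Zygmund capacities of Cantor sets]
{A short proof of Tolsa's estimate for the Calder\'on-Zygmund capacities of Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tolsa proved that on the corner Cantor sets of $\R^d$ the capacity $\gamma_s$ of the kernel $x/|x|^{s+1}$ is comparable to the non linear capacity $\CW$, for all $0<s<d$. We give a short and elementary proof of this theorem. It needs no stopping scales, no $T(1)$ or $T(b)$ theorem, and no comparison of $\gamma_s$ with its version for positive measures.
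\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the main theorem of \cite{T}, which determines the size of the capacities $\gamma_s$ and $\CW$ of the corner Cantor sets. We begin with the definitions.

Fix $0<s<d$ and let $K(x)=x/|x|^{s+1}$ be the $s$-dimensional Riesz kernel in $\R^d$. The Calder\'on-Zygmund capacity of a compact set $E$ is
$$\gamma_s(E)=\sup\bigl\{|\langle T,1\rangle|:\ T \text{ a distribution supported on }E,\ \|K*T\|_{L^\infty(\R^d)}\le1\bigr\}.$$
Allowing only positive measures $T$ gives a smaller capacity, $\gamma_{s,+}(E)$.

For $1<p<\infty$ and $0<\alpha p<d$, the Riesz capacity of non linear potential theory is
$$\dot C_{\alpha,p}(E)=\sup\bigl\{\nu(E)^p:\ \|I_\alpha\nu\|_{L^{p'}(\R^d)}\le1\bigr\},\qquad I_\alpha\nu=|x|^{\alpha-d}*\nu,$$
where $\nu$ ranges over the positive measures on $E$. We are concerned with $\alpha=\frac23(d-s)$ and $p=\frac32$. For these indices, Wolff's inequality (see \cite{HW} or \cite[Section 4.5]{AH}) says that every finite positive measure $\nu$ satisfies
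\begin{equation}\label{wolff}
\|I_\alpha\nu\|_{L^3(\R^d)}^3\approx\int\dot W^\nu\,d\nu,\qquad
\dot W^\nu(x)=\int_0^\infty\Bigl(\frac{\nu(B(x,r))}{r^s}\Bigr)^2\,\frac{dr}r.
\end{equation}

On arbitrary compact sets, $\gamma_s\approx\CW$ is known for $0<s<1$, by Mateu, Prat and Verdera \cite{MPV}, and for $d-1<s<d$, by Jaye, Nazarov, Reguera and Tolsa \cite{JNRT} (see also \cite{RT}). Eiderman, Nazarov and Volberg \cite{ENV} obtained $\gamma_s\gtrsim\CW$ for every $s$. The converse fails when $s$ is an integer.

The Cantor sets are built from a sequence $0<\lambda_n<1/2$, $n\ge1$. Put $\ell_0=1$ and $\ell_n=\lambda_1\cdots\lambda_n$. The family $\Delta_0$ consists of the cube $[0,1]^d$. The sons of $Q\in\Delta_n$ are the $2^d$ closed cubes of side $\ell_{n+1}$ placed in the corners of $Q$, and $\Delta_{n+1}$ is the family of all these sons. Finally, $E_N$ is the union of the $2^{Nd}$ cubes of $\Delta_N$.

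\begin{theorem}[Tolsa \cite{T}]\label{main}
Let $0<s<d$, suppose that $0<\lambda_n\le\tau_0<1/2$ for all $n$, and put $\theta_n=2^{-nd}\ell_n^{-s}$. Then, for every $N\ge1$,
$$\gamma_s(E_N)\approx\gamma_{s,+}(E_N)\approx\CW(E_N)\approx\Bigl(\sum_{n=1}^N\theta_n^2\Bigr)^{-1/2},$$
with constants that depend only on $d$, $s$ and $\tau_0$.
\end{theorem}

Since $\theta_0=1$ and $\theta_1\ge2^{s-d}$, the sum may as well start at $n=0$. We write
$$\Theta=\Bigl(\sum_{n=0}^N\theta_n^2\Bigr)^{1/2},$$
and we let $\mu$ be Lebesgue measure on $E_N$, normalized to have mass $1$.

For analytic capacity the estimate is due to Mateu, Tolsa and Verdera \cite{MTV}. Mateu and Tolsa \cite{MT} treated Riesz kernels when $\theta_n$ is non increasing. The proof in \cite{T} has two parts. The first is the inequality $\|K*\mu\|_{L^2(\mu)}\gtrsim\Theta$, obtained by a stopping time on the densities and a study of several classes of intervals of scales. The second is the passage from this inequality to the capacity, for which \cite{T} refers to \cite{MT}. The known ways of handling distributions in that passage rest on a $T(b)$ theorem, either directly, as in \cite{MTV}, or through the deep estimate $\gamma_s\lesssim\gamma_{s,+}$ of \cite{T03}, \cite{V}, \cite{P}. Eiderman and Volberg \cite{EV} found a simpler proof of the $L^2$ inequality, but for different, regularized, Cantor sets, whose large gaps make the scales almost orthogonal.

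Here each of the two parts is replaced by a short argument. For the first, we sum one inequality over \emph{all} windows of $h$ consecutive scales. The main terms are counted $h$ times while the error does not grow with $h$, so the behavior of the sequence $\theta_n$ is irrelevant. For the second, we associate a martingale $f_n$ with the distribution $T$, and we group the scales according to the size of $\|f_n\|_{L^2(\mu)}$. Within a group, $f_n$ is a small $L^2$ perturbation of a function that is constant on large cubes. So the estimate for $\mu$ applies, and the groups add up to a geometric series.

Several ingredients come from earlier work. The martingale decomposition, the quantities $p_j$ and the good scales are taken from \cite{MT} and \cite{T}. Lemma \ref{window} is a variant of \cite[Lemma 5.5]{T}, which is applied there on long stretches of nearly constant density. The grouping of scales is suggested by the induction on generations in \cite{MTV}. The bound in Section \ref{secup} is known (see \cite{MT}, \cite{ENV}), and so is Lemma \ref{growth} (see \cite{P}). Section \ref{seccaplow} is a version of the duality argument of Davie and {\O}ksendal \cite{DO}. All of these are proved below. Apart from textbook analysis we quote only \eqref{wolff}, and only for $\CW$.

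Section \ref{secwolff} deals with $\CW$. In Section \ref{secprelim} we state an $L^2$ estimate, which is proved in Sections \ref{secup} and \ref{seclow}. Sections \ref{seccapup} and \ref{seccaplow} show that $\gamma_s(E_N)\lesssim\Theta^{-1}\lesssim\gamma_{s,+}(E_N)$, which completes the proof of Theorem \ref{main}.

All constants, including those implicit in $\lesssim$ and $\approx$, depend only on $d$, $s$ and $\tau_0$. We put $\delta=1-2\tau_0$. We often use that $\ell_n\le2^{k-n}\ell_k$ for $k\le n$, and that distinct cubes of $\Delta_{k+1}$ are at distance at least $\delta\ell_k$ from each other.

\section{Proof of $\CW(E_N)\approx\Theta^{-1}$}\label{secwolff}

By \eqref{wolff} and homogeneity, $\CW(E_N)^{-2}\approx\inf_\nu\int\dot W^\nu d\nu$, where $\nu$ ranges over the probability measures on $E_N$. If $x\in Q\in\Delta_n$ and $\sqrt d\,\ell_n<r<2\sqrt d\,\ell_n$, then $Q\subset B(x,r)$. These ranges of $r$ are disjoint, so by H\"older's inequality
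$$\int\dot W^\nu d\nu\gtrsim\sum_{n=0}^N\ell_n^{-2s}\sum_{Q\in\Delta_n}\nu(Q)^3\ge\sum_{n=0}^N\ell_n^{-2s}\,2^{-2nd}=\Theta^2.$$

Now take $\nu=\mu$ and $x\in E_N$. For $0\le n\le N$ and $\delta\ell_n\le r<\delta\ell_{n-1}$ (with $\ell_{-1}=\infty$) we have $\mu(B(x,r))\le2^{-nd}$, so these radii contribute $O(\theta_n^2)$ to $\dot W^\mu(x)$. For $r<\delta\ell_N$ we have $\mu(B(x,r))/r^s\lesssim\theta_N(r/\ell_N)^{d-s}$, and these radii contribute $O(\theta_N^2)$. Hence $\dot W^\mu\lesssim\Theta^2$ on $E_N$. \qed

\section{Preliminaries for the proof of $\gamma_s(E_N)\approx\Theta^{-1}$}\label{secprelim}

From now on $\|\cdot\|$ is the norm of $L^2(\mu)$, or the corresponding operator norm. For $x\in E_N$ and $0\le n\le N$, let $Q_n(x)$ be the cube of $\Delta_n$ that contains $x$, and let $S_nf(x)$ be the $\mu$-mean of $f$ on $Q_n(x)$. Put $S_{N+1}f=f$. The operators $D_j=S_{j+1}-S_j$, $0\le j\le N$, are mutually orthogonal projections. We set $D_j=0$ for all other $j\in\Z$.

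For $0\le k<N$ and $J\subset\{0,\dots,N-1\}$, define
$$R_kf(x)=\int_{Q_k(x)\setminus Q_{k+1}(x)}K(x-y)f(y)\,d\mu(y),\qquad R_J=\sum_{k\in J}R_k.$$
None of these integrals is singular. For $J\subset\{0,\dots,N\}$ and $j\in\Z$, put
$$\sigma(J)=\sum_{k\in J}\theta_k^2,\qquad p_j(J)=\sum_{k\in J,\ k\le j}2^{k-j}\theta_k,\qquad p_j=p_j(\{0,\dots,N\}).$$
Young's inequality for convolutions on $\Z$ gives
\begin{equation}\label{young}
\sum_{j\in\Z}p_j(J)^2\le4\,\sigma(J).
\end{equation}
Intervals such as $[m,n)$ will be understood as sets of integers.

\begin{lemma}\label{basic}
Let $0\le k<N$ and $f,g\in L^2(\mu)$.
\begin{itemize}
\item[(a)] $\int g\,R_kf\,d\mu=-\int f\,R_kg\,d\mu$, and $S_kR_k1=0$.
\item[(b)] If $g$ is constant on each cube of $\Delta_k$, then $R_k(gf)=g\,R_kf$.
\item[(c)] If $k\le j\le N$ and $x,x'\in E_N$ lie in the same cube of $\Delta_j$, then
$$|R_kf(x)-R_kf(x')|\lesssim2^{k-j}\,\theta_k\,S_k|f|(x).$$
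\end{itemize}
\end{lemma}

\begin{proof}
The kernel of $R_k$ is antisymmetric, and it vanishes unless $x$ and $y$ lie in the same cube of $\Delta_k$. This gives (a) and (b). For $j=k$, (c) holds because the kernel is bounded by $(\delta\ell_k)^{-s}$. For $j>k$ the two integrals are taken over the same set, and on it $|K(x-y)-K(x'-y)|\lesssim\ell_j\ell_k^{-s-1}$.
\end{proof}

Both estimates for the capacity will be deduced from the following result.

\begin{theorem}\label{l2}
For every $J\subset\{0,\dots,N-1\}$ we have $\|R_J\|^2\lesssim\sigma(J)\lesssim\|R_J1\|^2$.
\end{theorem}

\section{Proof of $\|R_J\|^2\lesssim\sigma(J)$}\label{secup}

Write $\langle f,g\rangle=\int fg\,d\mu$. By Lemma \ref{basic}(c), $\|D_jR_kf\|\lesssim2^{k-j}\theta_k\|f\|$ for $j\ge k$. By (a) and (b), $\langle R_kS_kf,S_kg\rangle=0$. Expanding $g=S_kg+\sum_{j\ge k}D_jg$, and then $f$ in the same way, we get
$$\langle R_kf,g\rangle=\sum_{j\ge k}\Bigl(\langle D_jR_kf,D_jg\rangle-\langle D_jf,D_jR_kS_kg\rangle\Bigr).$$
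Summing over $k\in J$ and using the Cauchy-Schwarz inequality and \eqref{young},
$$|\langle R_Jf,g\rangle|\lesssim\sum_jp_j(J)\bigl(\|f\|\,\|D_jg\|+\|D_jf\|\,\|g\|\bigr)\lesssim\sigma(J)^{1/2}\|f\|\,\|g\|.\qed$$

\section{Proof of $\|R_J1\|^2\gtrsim\sigma(J)$}\label{seclow}

Let $u_k$ be the first component of the vector $R_k1$, and let $u=\sum_{k\in J}u_k$.

\subsection{One window of scales}

\begin{lemma}\label{window}
For $0\le m<n\le N$,
$$\sum_{k\in J\cap[m,n)}\theta_k\lesssim2^{(n-m)/2}\,\|S_nu-S_mu\|+\sum_{k\in J,\ k<m}2^{k-m}\theta_k.$$
\end{lemma}

\begin{proof}
Think of the first coordinate as increasing to the right. Let $A$ be the set of those $x\in E_N$ for which $Q_n(x)$ touches the right face of $Q_m(x)$. It carries the fraction $2^{m-n}$ of the mass of each cube of $\Delta_m$. So the function $\psi=2^{n-m}\chi_A-1$ satisfies $S_m\psi=0$, $S_n\psi=\psi$, $\|\psi\|_{L^1(\mu)}\le2$ and $\|\psi\|^2\le2^{n-m}$. In particular,
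\begin{equation}\label{test}
\sum_{k\in J}\int u_k\psi\,d\mu=\int(S_nu-S_mu)\,\psi\,d\mu\le2^{(n-m)/2}\|S_nu-S_mu\|.
\end{equation}

If $k<m$, then $S_m\psi=0$ and Lemma \ref{basic}(c) give $|\int u_k\psi\,d\mu|\lesssim2^{k-m}\theta_k$.

Let $k\ge m$. By antisymmetry, $\int u_k\,d\mu=0$ and the interaction of $A$ with itself vanishes. Therefore
$$\int u_k\psi\,d\mu=\frac1{\mu(A)}\int_A\int_{Q_k(x)\setminus(Q_{k+1}(x)\cup A)}\frac{x_1-y_1}{|x-y|^{s+1}}\,d\mu(y)\,d\mu(x).$$
Here $x\in A$ and $y\notin A$ lie in the same cube of $\Delta_m$, so $x_1>y_1$ and the integrand is positive. If moreover $k<n$, then $x$ lies in one of the right sons of $Q_k(x)$, and the left sons do not meet $A$. The left sons carry half of the mass of $Q_k(x)$, and on them $x_1-y_1\ge\delta\ell_k$ and $|x-y|\le\sqrt d\,\ell_k$. Thus $\int u_k\psi\,d\mu$ is non negative for all $k\ge m$, and it is $\gtrsim\theta_k$ for $m\le k<n$. Inserting these estimates in \eqref{test} proves the lemma.
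\end{proof}

\subsection{The sum over all windows}

Let $h\ge1$ be an integer. For every $j\in\Z$ we have
$$\sigma\bigl(J\cap[j,j+h)\bigr)\le\Bigl(\sum_{k\in J\cap[j,j+h)}\theta_k\Bigr)^2\le C_1\Bigl(2^h\sum_{i=j}^{j+h-1}\|D_iu\|^2+p_j(J)^2\Bigr),$$
with $C_1$ independent of $h$. Indeed, this is trivial if $J\cap[j,j+h)$ is empty, and otherwise it follows from Lemma \ref{window} with $m=\max(j,0)$ and $n=\min(j+h,N)$. Each integer belongs to exactly $h$ windows $[j,j+h)$. So summing over $j\in\Z$ and using \eqref{young} gives
$$h\,\sigma(J)\le C_1\,2^hh\,\|u\|^2+4C_1\,\sigma(J).$$
Fixing $h\ge8C_1$, we obtain $\sigma(J)\lesssim\|u\|^2\le\|R_J1\|^2$. \qed

\section{Proof of $\gamma_s(E_N)\lesssim\Theta^{-1}$}\label{seccapup}

Let $T$ be a distribution supported on $E_N$ with $\|K*T\|_\infty\le1$. We have to show that $|\langle T,1\rangle|\lesssim\Theta^{-1}$. We may assume that $T$ is real and that $\langle T,1\rangle\ne0$.

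\subsection{The martingale of $T$}

For $Q\in\Delta_n$, let $Q^*$ be the closed $\frac12\delta\ell_n$-neighborhood of $Q$. It meets no other cube of $\Delta_n$. For $\vphi$ smooth near $Q^*$, put
$$\|\vphi\|_Q=\max_{|\beta|\le2d}\,\ell_n^{|\beta|}\sup_{Q^*}|\partial^\beta\vphi|.$$
Choose a smooth function $\zeta_Q$ supported in $Q^*$, equal to $1$ near $Q$, with $\|\zeta_Q\|_Q\lesssim1$. Then $T_Q=\zeta_QT$ is the part of $T$ that lies in $Q$. For $n<N$, it is the sum of the $T_P$ over the sons $P$ of $Q$.

\begin{lemma}\label{growth}
If $Q\in\Delta_n$, then $|\langle T_Q,\vphi\rangle|\lesssim\ell_n^s\,\|\vphi\|_Q$.
\end{lemma}

\begin{proof}
Take a real radial Schwartz function $\eta$ such that $\wh\eta$ has compact support in $\R^d\setminus\{0\}$ and $\sum_{j\in\Z}\wh\eta(2^{-j}\xi)^2=1$ for $\xi\ne0$. Put $\eta_j(x)=2^{jd}\eta(2^jx)$. We have $\wh K(\xi)=c\,\xi|\xi|^{s-d-1}$ with $c\ne0$. Hence $\eta=\sum_{i=1}^d\omega_i*K_i$, where the $K_i$ are the components of $K$ and the $\omega_i$ are the Schwartz functions given by $\wh{\omega_i}=c^{-1}\xi_i|\xi|^{d-s-1}\wh\eta$. By scaling and the bound on $K*T$,
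$$\|\eta_j*T\|_\infty\lesssim2^{j(d-s)}.$$

Suppose that $\|\vphi\|_Q=1$ and let $g=\zeta_Q\vphi$. Since $\eta$ is the $d$-th iterated Laplacian of a Schwartz function, $\|\eta_j*g\|_{L^1(\R^d)}\lesssim\ell_n^d\min(1,(2^j\ell_n)^{-2d})$. The series $\sum_j\eta_j*\eta_j*g$ converges uniformly to $g$, together with all its derivatives. Thus
$$|\langle T,g\rangle|\le\sum_{j\in\Z}\|\eta_j*T\|_\infty\|\eta_j*g\|_{L^1(\R^d)}\lesssim\ell_n^d\sum_{j\in\Z}2^{j(d-s)}\min(1,(2^j\ell_n)^{-2d})\lesssim\ell_n^s.\qedhere$$
\end{proof}

For $0\le n\le N$, define
$$f_n=\sum_{Q\in\Delta_n}\frac{\langle T_Q,1\rangle}{\mu(Q)}\,\chi_Q.$$
Then $f_0=\langle T,1\rangle$ and $S_mf_n=f_m$ for $m\le n$, so $\|f_n\|$ is non decreasing in $n$. By Lemma \ref{growth},
\begin{equation}\label{fn}
|f_n|\lesssim1/\theta_n.
\end{equation}

\begin{lemma}\label{transfer}
For $0\le m\le n\le N$ we have $|R_{[m,n)}f_n|\lesssim p_n/\theta_n$ on $E_N$.
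\end{lemma}

\begin{proof}
For $P\in\Delta_n$, the function $U_P=K*(T-T_P)$ is smooth near $P$. We first show that
\begin{equation}\label{outer}
|U_P|\lesssim1\quad\text{on }P.
\end{equation}
The distribution $T-T_P$ is a sum of pieces $T_Q$, with $2^d-1$ cubes $Q\in\Delta_{k+1}$ for each $0\le k<n$, and these satisfy $\dist(P,Q^*)\ge\delta\ell_k/2$. By Lemma \ref{growth}, on $P$ we have
$$|\nabla U_P|\lesssim\sum_{k<n}\ell_{k+1}^s\,\ell_k^{-s-1}\lesssim\ell_n^{-1}.$$
So the oscillation of $U_P$ on $P$ is bounded, and it suffices to bound one average. Take a smooth $\phi\ge0$ supported in $P$, with $\int\phi\,dx=1$ and $\|\phi\|_P\lesssim\ell_n^{-d}$. Since $s<d$, we have $\|K*\phi\|_P\lesssim\ell_n^{-s}$. By Lemma \ref{growth} again,
$$\int U_P\,\phi\,dx=\int(K*T)\,\phi\,dx+\langle T_P,K*\phi\rangle=O(1),$$
and \eqref{outer} follows.

Now fix $x\in E_N$. We have
\begin{multline*}
U_{Q_n(x)}(x)-U_{Q_m(x)}(x)-R_{[m,n)}f_n(x)\\
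=\sum_{k=m}^{n-1}\ \sum_{\substack{Q\in\Delta_n\\ Q\subset Q_k(x)\setminus Q_{k+1}(x)}}\bigl\langle T_Q-f_n\,\mu|_Q,\,K(x-\cdot)\bigr\rangle.
\end{multline*}
The distribution $T_Q-f_n\mu|_Q$ annihilates constants. So in each term we may replace $K(x-\cdot)$ by $\vphi=K(x-\cdot)-K(x-y_Q)$, where $y_Q$ is the center of $Q$. Since $\dist(x,Q^*)\ge\delta\ell_k/2$, we have $\|\vphi\|_Q\lesssim\ell_n\ell_k^{-s-1}$. By Lemma \ref{growth} and \eqref{fn}, the term is $O((\ell_n/\ell_k)^{s+1})$. For each $k$ there are at most $2^{(n-k)d}$ terms, and $2^{(n-k)d}(\ell_n/\ell_k)^s=\theta_k/\theta_n$. Applying \eqref{outer} to $Q_n(x)$ and $Q_m(x)$, we conclude that
$$|R_{[m,n)}f_n(x)|\lesssim1+\sum_{k<n}\frac{\theta_k}{\theta_n}\,\frac{\ell_n}{\ell_k}\le\frac{p_n}{\theta_n}.\qedhere$$
\end{proof}

\subsection{Good scales}

Let $\GZ$ be the set of those $n\in[0,N]$ with $p_n\le4\theta_n$. By \eqref{young}, the sum of $\theta_n^2$ over the remaining scales is at most $\frac1{16}\sum_np_n^2\le\frac14\Theta^2$. Thus
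\begin{equation}\label{good}
\sigma(\GZ)\ge\tfrac34\,\Theta^2.
\end{equation}

\begin{lemma}\label{key}
There is $\ve=\ve(d,s,\tau_0)>0$ with the following property. If $0\le m\le n$, $n\in\GZ$ and $\|f_n\|^2\le(1+\ve)\|f_m\|^2$, then $\sigma([m,n])\,\|f_m\|^2\lesssim1$.
\end{lemma}

\begin{proof}
Let $J=[m,n)$. By Lemma \ref{basic}(b), $R_Jf_m=f_m\,R_J1$. The sets $Q\cap E_N$, $Q\in\Delta_m$, are translates of each other, so $|R_J1|^2$ has the same mean on all of them. Hence $\|R_Jf_m\|=\|f_m\|\,\|R_J1\|$. Also, by orthogonality,
$$\|f_n-f_m\|^2=\|f_n\|^2-\|f_m\|^2\le\ve\|f_m\|^2.$$
Using both halves of Theorem \ref{l2}, and Lemma \ref{transfer} with $n\in\GZ$, we get
\begin{align*}
c\,\sigma(J)^{1/2}\|f_m\|&\le\|R_Jf_m\|\le\|R_Jf_n\|+\|R_J\|\,\|f_n-f_m\|\\
&\le C+C\ve^{1/2}\,\sigma(J)^{1/2}\|f_m\|.
\end{align*}
For small $\ve$ the last term can be absorbed, and so $\sigma(J)\|f_m\|^2\lesssim1$. Finally, $\theta_n\|f_m\|\le\theta_n\|f_n\|\lesssim1$ by \eqref{fn}.
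\end{proof}

\subsection{End of the proof}

Put $a=|\langle T,1\rangle|=\|f_0\|$, and split $\GZ$ into the sets
$$\GZ_i=\bigl\{n\in\GZ:\ (1+\ve)^ia^2\le\|f_n\|^2<(1+\ve)^{i+1}a^2\bigr\},\qquad i\ge0.$$
If $\GZ_i$ is not empty, Lemma \ref{key} applies with $m=\min\GZ_i$ and $n=\max\GZ_i$, and it gives $\sigma(\GZ_i)\lesssim(1+\ve)^{-i}a^{-2}$. Summing over $i$ and using \eqref{good}, we obtain $\Theta^2\lesssim a^{-2}$. \qed

\section{Proof of $\gamma_{s,+}(E_N)\gtrsim\Theta^{-1}$}\label{seccaplow}

In view of Section \ref{secwolff}, this inequality is a special case of the theorem of \cite{ENV} mentioned in the Introduction. We include a direct proof.

Let $R=R_{[0,N)}$, and let $H$ be the set of functions $g\in L^2(\mu)$ with $0\le g\le1$ and $\int g\,d\mu\ge1/2$. By \eqref{young}, $p_n\le2\Theta$. So by Lemma \ref{basic}(c), for $g\in H$ and $Q\in\Delta_n$,
\begin{equation}\label{osc}
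\sup_{Q\cap E_N}|R_{[0,n)}g|\le\frac1{\mu(Q)}\int_Q|R_{[0,n)}g|\,d\mu+C\Theta.
\end{equation}

\begin{lemma}\label{dual}
There is $g\in H$ such that $|Rg|\lesssim\Theta$ $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
Let $M>0$, and suppose that the weakly compact convex set $R(H)$ does not meet the closed convex set $\{v\in L^2(\mu;\R^d):|v|\le M\Theta\}$. By the Hahn-Banach theorem, there is $\psi\in L^2(\mu;\R^d)$ with $\int|\psi|\,d\mu=1$ such that
$$\int Rg\cdot\psi\,d\mu>M\Theta\qquad\text{for all }g\in H.$$
Consider the maximal cubes of $\Delta_0\cup\dots\cup\Delta_N$ on which the mean of $|\psi|$ exceeds $2$. Let $g$ be $0$ on these cubes and $1$ on the rest of $E_N$. Their total mass is at most $1/2$, so $g\in H$. Together with the cubes of $\Delta_N$ not contained in any of them, they form a partition $\mathcal P$ of $E_N$. By maximality, $\int_Q|\psi|\,d\mu\le2^{d+1}\mu(Q)$ for every $Q\in\mathcal P$.

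If $Q\in\mathcal P\cap\Delta_n$, then either $g=0$ on $Q$ or $n=N$. In both cases $Rg=R_{[0,n)}g$ on $Q$. By \eqref{osc} and Theorem \ref{l2},
$$M\Theta<\sum_{Q\in\mathcal P}\sup_{Q\cap E_N}|Rg|\int_Q|\psi|\,d\mu\le2^{d+1}\int|Rg|\,d\mu+C\Theta\lesssim\Theta.$$
This is impossible if $M$ is a large enough constant.
\end{proof}

Fix $g$ as in the lemma. It suffices to show that $|K*(g\mu)|\lesssim\Theta$ on all of $\R^d$, since $g\mu$ has mass at least $1/2$.

On a cube $Q\in\Delta_n$ we have $R_{[0,n)}g=Rg-R_{[n,N)}(g\chi_Q)$. By Theorem \ref{l2} and the Cauchy-Schwarz inequality, the mean of $|R_{[n,N)}(g\chi_Q)|$ on $Q$ is $O(\Theta)$. So \eqref{osc} gives
\begin{equation}\label{trunc}
|R_{[0,n)}g|\lesssim\Theta\quad\text{on }E_N,\qquad0\le n\le N.
\end{equation}

Let $x\in\R^d$ and let $z$ be a point of $E_N$ nearest to $x$. Let $n$ be the least index in $[0,N]$ with $\ell_n\le|x-z|$, or $n=N$ if there is none. Then
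$$\int_{Q_n(z)}|x-y|^{-s}\,d\mu(y)\lesssim\theta_n.$$
In the first case this holds because $|x-y|\ge\ell_n$. In the second it holds because $\mu$ is a multiple of Lebesgue measure on $Q_N(z)$ and $s<d$.

Now let $k<n$ and $y\in E_N\cap Q_k(z)\setminus Q_{k+1}(z)$. For every $w$ in the segment $[z,x]$, the point $z$ is also a nearest point of $E_N$ to $w$, so $|w-y|\ge|z-y|/2\ge\delta\ell_k/2$. Since $|x-z|<\ell_{n-1}$, it follows that $|K(x-y)-K(z-y)|\lesssim\ell_{n-1}\ell_k^{-s-1}$. Altogether,
$$|K*(g\mu)(x)-R_{[0,n)}g(z)|\lesssim\theta_n+\sum_{k<n}\frac{\ell_{n-1}}{\ell_k}\,\theta_k\lesssim p_n\lesssim\Theta.$$
By \eqref{trunc}, $|K*(g\mu)(x)|\lesssim\Theta$. This finishes the proof of Theorem \ref{main}. \qed

\section{Open problems}

As far as we know, it is still open whether $\gamma_s\lesssim\CW$ holds for all compact sets when $1<s<d-1$ is not an integer. A more modest question, raised in \cite{T}, concerns corner Cantor sets in which the ratios $\lambda$ vary among the cubes of one generation. Our proof does not cover these sets. It uses the homogeneity of $E_N$ in the positivity argument of Lemma \ref{window} and in the identity $\|R_Jf_m\|=\|f_m\|\,\|R_J1\|$ of Lemma \ref{key}, and it relies on $\mu$ being nearly extremal. It would be interesting to know if the sum over windows has a substitute in that setting.

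\end{document}
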